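# Collisional invariants in one dimension: a proof of the Aoki–Lukkarinen–Spohn conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Aoki, Lukkarinen and Spohn conjectured that phonon number and energy are the only collisional invariants of the phonon Boltzmann equation for the pinned anharmonic chain. We prove this for all measurable invariants. The proof covers every chain with exponentially decaying couplings, pinned or not, whose dispersion curve has no centre of symmetry. This hypothesis cannot be dropped. For the pinned chain we deduce a spectral gap, finite kinetic thermal conductivity, and Fourier's law for the linearized equation. We also prove a linear entropy–entropy production inequality far from equilibrium. The starting point is the collision-connectivity method of Rumpf, Soffer and Tran.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A stable harmonic chain with exponentially decaying couplings has a dispersion relation $\omega\ge0$ such that $\omega^2$ is even and real-analytic. We call such an $\omega$ *admissible* if its least period is $2\pi$. Let $Z$ be its finite zero set, and let $v=\omega'$ on $\mathbb T\setminus Z$. The chain is *pinned* if $Z=\emptyset$. The main example is the nearest-neighbour relation
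$$\omega(k)=\sqrt{1-2\delta\cos k},\qquad 0<\delta\le\tfrac12. \tag{1}$$
It is pinned for $\delta<\frac12$. For $\delta=\frac12$ it is the Fermi–Pasta–Ulam–Tsingou (FPUT) relation.

Write $\varphi_i=\varphi(k_i)$ and $\Delta\varphi=\varphi_1+\varphi_2-\varphi_3-\varphi_4$. A *collision* is a point of $\mathbb T^4$ with
$$k_1+k_2=k_3+k_4,\qquad \Delta\omega=0 .$$
It is *trivial* if $\{k_1,k_2\}=\{k_3,k_4\}$. It is *regular* if no $k_i$ lies in $Z$ and the $v_i$ are not all equal. The regular collisions form an analytic surface, which carries the measure $d\mu=\delta(k_1+k_2-k_3-k_4)\,\delta(\Delta\omega)\,dk$. Explicitly, let $\{i,j,l,m\}=\{1,2,3,4\}$. Wherever $v_l\ne v_m$, the pair $(k_i,k_j)$ gives local coordinates, and
$$d\mu=\frac{dk_i\,dk_j}{|v_l-v_m|}. \tag{2}$$

The four-phonon Boltzmann equation, or wave kinetic equation, is $\partial_tf+v\,\partial_xf=\mathcal C(f)$, where
$$\int\varphi\,\mathcal C(f)\,dk=\frac14\int B\,f_1f_2f_3f_4\,\Delta(1/f)\,\Delta\varphi\,d\mu .$$
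For a quartic on-site potential, the kernel $B$ is a constant multiple of $(\omega_1\omega_2\omega_3\omega_4)^{-1}$. The entropy $\int\log f$ is produced at the rate
$$\mathcal D(f)=\frac14\int B\,f_1f_2f_3f_4\,\big(\Delta(1/f)\big)^2\,d\mu .$$

A *collisional invariant* is a measurable $\psi:\mathbb T\to\mathbb R$ with $\Delta\psi=0$ $\mu$-almost everywhere. The invariants determine the positive equilibria, the null space of the linearized operator, and the hydrodynamic fields. The obvious ones form the space
$$\mathcal N=\operatorname{span}\{1,\omega\}.$$
The problem is whether there are others.

### 1.2 Previous results

Spohn [13] proved that in dimension $d\ge2$, under mild conditions on $\omega$, every integrable invariant lies in $\mathcal N$. His proof compares two coordinate directions and does not apply when $d=1$.

Aoki, Lukkarinen and Spohn [1, §4] posed the problem for (1): "We expect that there are no further solutions, but no proof is available, at present." Their formula for the thermal conductivity involves the inverse of the linearized collision operator. They gave lower bounds for the conductivity and numerical values; see also [7].

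Lukkarinen and Spohn [8] settled the unpinned endpoint $\delta=\frac12$. Their result underlies the later theory of the kinetic FPUT equation [4, 9, 11]. The proof, as presented in [5, §7], uses the jump of $v$ at $k=0$, which a pinned chain does not have.

The 2026 accounts [5, 11] record the one-dimensional classification only for FPUT. The diffusive hydrodynamic limits in [5] are derived formally, assuming a spectral gap. Exponential relaxation is known near equilibrium for some four-wave equations in Euclidean space, for instance [10].

### 1.3 New results

Call $k_0$ a *centre* of $\omega$ if $\omega(k_0+t)+\omega(k_0-t)=2\omega(k_0)$ for all small $t$.

**Theorem A.** *If $\omega$ is admissible and has no centre, then every collisional invariant agrees almost everywhere with an element of $\mathcal N$.*

*There is no centre when $\omega^2$ is a trigonometric polynomial that is not the square of a real trigonometric polynomial. In particular, the conclusion holds for (1) for every $0<\delta\le\frac12$.*

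This proves the conjecture of [1] and gives a one-dimensional counterpart of Spohn's theorem. No integrability is assumed. Among pinned relations for which $\omega''$ has exactly two zeros, the hypothesis is also necessary (Remark 1 in §4).

**Theorem B.** *Let $\omega$ be admissible, pinned and without centre. Put $Q(\varphi)=\int(\Delta\varphi)^2d\mu$. There is $\lambda>0$ such that*
$$Q(\varphi)\ge\lambda\operatorname{dist}_{L^2}(\varphi,\mathcal N)^2\qquad\text{for all }\varphi\in L^2(\mathbb T).$$
*Moreover, $Q$ is closed, and its domain $\{\varphi\in L^2:Q(\varphi)<\infty\}$ embeds compactly in $L^2$.*

In the next two results, $B$ is bounded above and below by positive constants. This is true for a pinned chain with quartic on-site potential.

A *Rayleigh–Jeans state* is a function $F$ such that $1/F$ is a strictly positive element of $\mathcal N$. Substituting $f=F+F^2u$ and linearizing gives $\partial_tu+v\,\partial_xu=-Lu$. Here $L$ is the operator on $\mathcal H=L^2(\mathbb T,F^2dk)$ associated with the form
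$$\tfrac14\int B\,F_1F_2F_3F_4\,|\Delta u|^2\,d\mu .$$
Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $\mathcal N$.

**Corollary C.** *Let $\omega$ be given by (1) with $0<\delta<\frac12$.*

1. *$L$ is self-adjoint and nonnegative, has compact resolvent, and $\ker L=\mathcal N$.*
2. *Let $j=\omega v$. The kinetic current correlation $\langle j,e^{-tL}j\rangle$ decays exponentially. Its time integral, the kinetic Green–Kubo conductivity up to normalization, is finite and positive.*
3. *The operator $\mathbb D=\Pi vL^{-1}v\Pi$ is positive definite on $\mathcal N$. If*
$$\partial_tu^\varepsilon+\varepsilon^{-1}v\,\partial_xu^\varepsilon=-\varepsilon^{-2}Lu^\varepsilon,\qquad u^\varepsilon(0)=u_0\in L^2(\mathbb R;\mathcal H),$$
*then $u^\varepsilon(t)\to e^{t\mathbb D\partial_x^2}\Pi u_0$ in $L^2(\mathbb R;\mathcal H)$ as $\varepsilon\to0$, for every $t>0$.*

For the nonlinear equation, define the relative entropy
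$$H(f|F)=\int\Big(\frac fF-1-\log\frac fF\Big)\,dk .$$

**Theorem D.** *Let $\omega$ be admissible, pinned and without centre. Let $F$ be a Rayleigh–Jeans state and let $H_0<\infty$. There is $\lambda>0$ such that*
$$\mathcal D(f)\ge\lambda\,H(f|F)$$
*for every $f>0$ that has the same mass $\int f$ and energy $\int\omega f$ as $F$ and satisfies $H(f|F)\le H_0$.*

This is the analogue of Cercignani's conjecture, which fails in general for the classical Boltzmann equation [2]. For pinned $\omega$, every positive $f\in L^1$ has the mass and energy of exactly one Rayleigh–Jeans state. This follows from [3, Theorem 2.1], since $(\omega-\min\omega)^{-1}$ and $(\max\omega-\omega)^{-1}$ are not integrable. So Theorem D applies to all data of finite mass and entropy.

It implies exponential relaxation for every spatially homogeneous solution that obeys the conservation laws and the entropy inequality (§6). We do not prove that such solutions exist globally. All our statements concern the kinetic equation, not its derivation from the chain.

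### 1.4 Method

Rumpf, Soffer and Tran [12], building on Spohn's ergodicity condition, study a three-wave equation in three steps. They divide frequency space into classes connected by collisions, identify the invariants on each class, and use the entropy production, written in terms of $1/f$, to obtain relaxation.

We follow this plan with a stronger notion of connection. A collision is *transversal* if it is regular and its four velocities are pairwise distinct. We show that each wave number outside $Z$ is joined to almost every other by one transversal collision. Averaging over these collisions gives both smoothness of invariants and coercivity. Smooth invariants are then identified using collisions with small momentum transfer.

The passage from measurable to smooth follows a classical pattern for functional equations [6]. No result of [12] is used in the proofs.

## 2. Connectivity

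The zeros of $\omega^2$ have even order. Hence $\omega=|\theta|$ for a bounded, nonconstant, real-analytic $\theta:\mathbb R\to\mathbb R$. Since $\theta^2$ is even, $\theta$ is even or odd. Since $\theta''\not\equiv0$, the function $v$ takes each value finitely often and $v'$ has finitely many zeros.

We first prove the second assertion of Theorem A. If $k_0$ is a centre, then $\omega(k_0)>0$. By analyticity, $\theta(k_0+t)+\theta(k_0-t)=2\theta(k_0)$ for all $t$. Therefore
$$\theta(k_0+t)=\theta(k_0)+\frac{\omega^2(k_0+t)-\omega^2(k_0-t)}{4\theta(k_0)} .$$
So if $\omega^2$ is a trigonometric polynomial, then so is $\theta$. This is impossible for (1), where $\omega^2$ has degree one.

From now on $\omega$ is admissible and has no centre.

**Lemma 1.** *Each of the following functions of $k\in\mathbb T$ takes every value only finitely often:*

*(a) $\omega(k)+\omega(s-k)$, for any $s\in\mathbb T$;*

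*(b) $\omega(k+s)-\omega(k)$, for any $s\in\mathbb T\setminus\{0\}$.*

*Proof.* On each of finitely many closed arcs, these functions agree with functions analytic on $\mathbb R$. It therefore suffices to show that neither equals a constant $C$ on an interval.

(a) We would have $C>0$ and $\epsilon_1\theta(k)+\epsilon_2\theta(s-k)=C$ on $\mathbb R$, for some signs $\epsilon_1,\epsilon_2$. Taking $k=s/2$ gives $\epsilon_1=\epsilon_2$ and $\epsilon_1\theta(s/2)>0$. Then $s/2$ is a centre.

(b) We would have $\epsilon_1\theta(k+s)-\epsilon_2\theta(k)=C$ on $\mathbb R$. Here $C\neq0$, because $s$ is not a period of $\omega$. Since $\theta$ is bounded, $\epsilon_1=-\epsilon_2$. Thus $\theta(k+s)+\theta(k)=C'\ne0$. Taking $k=-s/2$ shows that $\theta$ is even and $\theta(s/2)\ne0$. Taking $k=t-s/2$ then shows that $s/2$ is a centre. ∎

Let $\mathcal R$ be the set of transversal collisions. It is an open subset of the regular surface, and any two of the $k_i$ are local coordinates on it. Put
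$$W_h(y)=\omega(y+h)-\omega(y).$$
The quadruple $(z,\,y+h,\,z+h,\,y)$ is a collision exactly when $W_h(y)=W_h(z)$.

**Lemma 2 (connectivity).** *Fix $z\in\mathbb T\setminus Z$. For all $h$ outside a countable set, the function $W_h-W_h(z)$ changes sign at some $y\ne z$, and for every such $y$,*
$$(z,\,y+h,\,z+h,\,y)\in\mathcal R .$$

*Proof.* By Lemma 1(b) and 1(a) respectively, each of the equations
$$W_h(a)=W_h(z)\quad(a\ne z),\qquad\qquad W_h(a-h)=W_h(z)\quad(a\in\mathbb T) \tag{3}$$
has finitely many solutions $h$ when $a$ is fixed.

*Step 1: existence of $y$, and $v_1\ne v_2,v_3,v_4$.* Let $A=Z\cup\{k:v(k)=v(z)\}$, a finite set containing $z$. Discard the finitely many $h$ for which $z+h\in A$, or for which an equation in (3) holds with $a\in A$.

For the remaining $h$ we have $h\ne0$ and $W_h'(z)=v(z+h)-v(z)\ne0$. The continuous periodic function $W_h-W_h(z)$ has finitely many zeros and changes sign at $z$. So it also changes sign at some $y\neq z$. For any such $y$, none of $z+h$, $y$, $y+h$ lies in $A$. Thus the collision avoids $Z$, and $v_1$ differs from the other three velocities.

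*Step 2: $v_2\ne v_4$.* Suppose $W_h'(y)=v_2-v_4=0$. Since the sign changes at $y$, also $W_h''(y)=0$. So $(y,y+h)$ belongs to
$$\Gamma=\{(x,x')\in(\mathbb T\setminus Z)^2:\ v(x)=v(x'),\ v'(x)=v'(x')\}.$$
We claim that $x'-x$ takes only countably many values on $\Gamma$.

Only finitely many points of $\Gamma$ have $v'(x)=0$. Near any other point, the set $\{v(x)=v(x')\}$ is an analytic graph $x'=\sigma(x)$, with $\sigma'(x)=v'(x)/v'(x')$. On this graph, $\Gamma$ is the critical set of the analytic function $\sigma(x)-x$, which has countably many critical values. Countably many such graphs suffice, so the claim follows. Discard these values of $h$.

*Step 3: $v_3\ne v_2,v_4$.* Consider the pairs $(h,y)$ such that $W_h(y)=W_h(z)$, $v_2\ne v_4$, and $z+h,\,y,\,y+h\notin A$. By the implicit function theorem, they form a countable union of analytic graphs $y=Y(h)$ over intervals. Differentiating the equation gives $v_2(Y'+1)-v_4Y'=v_3$. Equivalently,
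$$v_3-v_2=(v_2-v_4)Y',\qquad v_3-v_4=(v_2-v_4)(Y'+1).$$
By (3), neither $Y(h)$ nor $Y(h)+h$ is constant. Hence $Y'$ and $Y'+1$ have countably many zeros. Discard these values of $h$ as well. ∎

In particular, any two points of $\mathbb T\setminus Z$ are connected by two transversal collisions. The next lemma shows that the other nontrivial collisions are negligible.

**Lemma 3.** *$\mu$-almost every collision is trivial or transversal.*

*Proof.* On a connected component of the regular surface, each analytic function $v_i-v_j$ either has a null zero set or vanishes identically. Suppose $v_i\equiv v_j$, and let $l,m$ be the other two indices.

If $v_l\ne v_m$ somewhere, then $(k_i,k_j)$ are local coordinates there. This is impossible because $v$ has finite level sets. So $v_l\equiv v_m$. By regularity $v_j\ne v_m$, and $(k_i,k_l)$ are local coordinates.

Fix $k_i$ and vary $k_l$. Then $k_j$ stays fixed, since $v(k_j)=v(k_i)$. If $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, the collision equations contradict Lemma 1(a). Otherwise Lemma 1(b) forces $k_i=k_j$, so the collision is trivial. ∎

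Since $\Delta\varphi=0$ on trivial collisions, we take all integrals over $\mathcal R$ from now on. By (2), changing $\varphi$ on a Lebesgue null set changes $\Delta\varphi$ only on a $\mu$-null subset of $\mathcal R$.

## 3. Averaging over transversal collisions

A *cutoff* is a function $\chi\in C_c^\infty(\mathcal R)$ with $0\le\chi\le1$. By (2) and a partition of unity, the image of $\chi\mu$ under $(k_i,k_j)$ has the density
$$K_{ij}(x,y)=\sum_{k\in\mathcal R:\ k_i=x,\ k_j=y}\frac{\chi(k)}{|v_l-v_m|},\qquad K_{ij}\in C_c^\infty\big((\mathbb T\setminus Z)^2\big). \tag{4}$$
The image under $k_i$ has the smooth density $\nu_i(x)=\int K_{ij}(x,y)\,dy$.

By Lemma 2, every $z\notin Z$ is the first coordinate of a point of $\mathcal R$. A cutoff that is positive at this point has $\nu_1>0$ near $z$. Averaging finitely many such cutoffs, we obtain, for any compact $S\subset\mathbb T\setminus Z$, a cutoff with $\nu_1>0$ on $S$.

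**Lemma 4.** *Suppose $\nu_1>0$ on the compact set $S$. There are $\eta,c_0>0$ such that*
$$\int w(k_1)\,\mathbf 1_{\{k_2,k_3,k_4\in U\}}\,\chi\,d\mu\ \ge\ c_0\int w\,dk$$
*for all measurable $U\subset\mathbb T$ with $|U^c|\le\eta$ and all measurable $w\ge0$ vanishing outside $S$.*

*Proof.* By monotone convergence we may assume that $w$ is bounded. The indicator is at least $1-\sum_{j=2}^4\mathbf 1_{U^c}(k_j)$. So the left side is at least
$$\Big(\min_S\nu_1-3\eta\max_j\|K_{1j}\|_\infty\Big)\int w\,dk .$$
Take $\eta$ small. ∎

**Lemma 5.** *After modification on a null set, every collisional invariant $\psi$ is smooth on $\mathbb T\setminus Z$ and satisfies $\Delta\psi=0$ at every point of $\mathcal R$.*

*Proof.* Take a compact $S\subset\mathbb T\setminus Z$ and a cutoff with $\nu_1>0$ on $S$. Choose $M$ so that $U=\{|\psi|\le M\}$ has $|U^c|\le\eta$. Apply Lemma 4 with $w$ the indicator of $S\cap\{|\psi|>3M\}$. The left side vanishes, because $\Delta\psi=0$ almost everywhere. So $|\psi|\le3M$ almost everywhere on $S$. Thus $\psi\in L^\infty_{\rm loc}(\mathbb T\setminus Z)$.

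We may now integrate $\Delta\psi=0$ against $\varphi(k_1)\chi\,d\mu$ for any bounded $\varphi$. This gives
$$\nu_1(x)\psi(x)=\int(K_{13}+K_{14}-K_{12})(x,y)\,\psi(y)\,dy\qquad\text{for almost every }x .$$
The right side is smooth, and $S$ was arbitrary. So $\psi$ has a smooth representative on $\mathbb T\setminus Z$. For this representative, $\Delta\psi$ is continuous on $\mathcal R$ and zero almost everywhere, hence zero everywhere. ∎

## 4. Proof of Theorem A

Let $\psi$ be as in Lemma 5.

### Step 1. The identity $\psi'''v'-\psi''v''=0$ on $\mathbb T\setminus Z$

By continuity, it suffices to prove this outside a finite set. So fix $y_0\notin Z$ such that $w_0=v(y_0)$ is neither a critical value of $v$ nor a one-sided limit of $v$ at a point of $Z$.

Near $y_0$ we can write $\psi'=G(v)$ with $G$ smooth. Then
$$\psi'''v'-\psi''v''=G''(v)\,v'^3 .$$
We must show that $G''(w_0)=0$.

Consider the secant slope
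$$S_h\varphi(y)=\frac{\varphi(y+h)-\varphi(y-h)}{2h}=\varphi'(y)+\frac{h^2}6\varphi'''(y)+O(h^4).$$
For smooth $\varphi$, it is smooth in $(y,h)$, including at $h=0$, and even in $h$. Since $v'(y_0)\ne0$, the equation $S_h\omega(Y)=w$ has a unique solution $Y(w,h)$ near $y_0$ for $(w,h)$ near $(w_0,0)$. This solution is smooth and even in $h$.

From $\psi'''=G'(v)v''+G''(v)v'^2$ we get
$$S_h\psi=G(S_h\omega)+\frac{h^2}{6}G''(v)\,v'^2+O(h^4).$$
Setting $\beta(w)=v'(Y(w,0))$, we obtain
$$\Psi(w,h):=S_h\psi\big(Y(w,h)\big)=G(w)+\frac{h^2}6G''(w)\,\beta(w)^2+O(h^4). \tag{5}$$

The function $v-w_0$ changes sign at $y_0$. By periodicity, it changes sign in the opposite direction at another point $x_0$. There are two cases.

**Case 1: $x_0\notin Z$.** This is the only case for a pinned chain. Here $v(x_0)=w_0$ and $v'(x_0)v'(y_0)<0$. Repeat the construction at $x_0$, and call the resulting functions $X,\tilde G,\tilde\Psi,\alpha$ in place of $Y,G,\Psi,\beta$. Then $\alpha\beta<0$ near $w_0$.

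The identity $\alpha=-\beta$ cannot hold on an interval. Indeed, $\partial_wX(w,0)=1/\alpha$ and $\partial_wY(w,0)=1/\beta$, so $X(w,0)+Y(w,0)$ would be a constant $s$. Then $v(y)=v(s-y)$ on an interval, contradicting Lemma 1(a). Hence $\alpha^2\ne\beta^2$ on a dense open subset $O$ of a neighbourhood of $w_0$.

For $w\in O$, take $X=X(w,h)$ and $Y=Y(w,h)$. The quadruple
$$(X-h,\ Y+h,\ X+h,\ Y-h)$$
is a collision. Up to $O(h^2)$, its velocities are
$$w-\alpha h,\qquad w+\beta h,\qquad w+\alpha h,\qquad w-\beta h .$$
So it is transversal for small $h\ne0$, and $\Delta\psi=0$ gives $\Psi(w,h)=\tilde\Psi(w,h)$.

Now compare the expansions (5). The constant terms give $G=\tilde G$ on $O$. The $h^2$ terms then give $G''\,(\alpha^2-\beta^2)=0$ on $O$. So $G''=0$ on $O$, and $G''(w_0)=0$ by continuity.

**Case 2: $x_0\in Z$.** The one-sided limits of $v$ are $v(x_0\pm)=\pm c$, where $c=|\theta'(x_0)|$. The sign change means that $|w_0|<c$. Consider the nonempty open cone of pairs $p,q>0$ for which
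$$s(p,q)=c\,\frac{p-q}{p+q}$$
is close to $w_0$. For such a pair and small $t>0$, put
$$h=\frac{t(p+q)}2,\qquad w_t=\frac{\omega(x_0+tp)-\omega(x_0-tq)}{2h},\qquad Y=Y(w_t,h).$$
Then $w_t\to s(p,q)$ as $t\to0$, and $(x_0-tq,\ Y+h,\ x_0+tp,\ Y-h)$ is a collision.

This collision is transversal for small $t$. Indeed, $v_1\to-c$ and $v_3\to c$. The velocities $v_2,v_4$ tend to $s(p,q)\in(-c,c)$, and they are distinct because $v$ is injective near $y_0$. Therefore
$$\frac{\psi(x_0+tp)-\psi(x_0-tq)}t=(p+q)\,\Psi(w_t,h)\ \longrightarrow\ \Phi(p,q):=(p+q)\,G\big(s(p,q)\big).$$
The left side is a function of $p$ plus a function of $q$. Its alternating sum over the corners of any rectangle in the cone vanishes, and this property passes to the limit. Hence
$$0=\partial_p\partial_q\Phi=-\frac{4c^2pq}{(p+q)^3}\,G''\big(s(p,q)\big).$$
Choosing $s(p,q)=w_0$ gives $G''(w_0)=0$.

### Step 2. Integration

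Lift all functions, and the set $Z$, to $\mathbb R$. By Step 1, $\psi''/v'$ is locally constant wherever $v'\ne0$. Let $x\notin Z$ be a zero of $v'$, of order $n$, and suppose $\psi''=a_\pm v'$ on its two sides. Taking $n$ derivatives at $x$ gives $a_+=a_-$. So on each component $I$ of $\mathbb R\setminus Z$,
$$\psi(k)=a_I\,\omega(k)+b_I\,k+c_I. \tag{6}$$
If $Z=\emptyset$, then $I=\mathbb R$ and periodicity forces $b_I=0$. This proves the theorem for pinned chains.

### Step 3. Matching across zeros of $\omega$

Suppose $Z\neq\emptyset$. Let $y_*$ be a maximum point of $\omega$. Let $a,b$ be the coefficients of $\omega$ and $k$ in (6) near $y_*$, and put
$$\phi(k)=\psi(k)-a\,\omega(k)-bk .$$
Then $\phi$ is constant near $y_*$ and analytic on each component.

Fix $\zeta\in Z$, and let $z<\zeta$ be close to $\zeta$. By the intermediate value theorem, there is a small $h_0>0$ with $z+h_0>\zeta$ and $W_{h_0}(z)=0$. Since $y_*$ is a strict local maximum,
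$$W_h(y_*-h)>W_h(z)>W_h(y_*)$$
for $h=h_0$, and hence for $h$ near $h_0$. So $W_h-W_h(z)$ changes sign at some $y\in(y_*-h,y_*)$, and $y\ne z$ in $\mathbb T$.

By Lemma 2, the corresponding collision is transversal for all but countably many of these $h$. For such $h$,
$$\phi(z+h)-\phi(z)=\phi(y+h)-\phi(y)=0 .$$
By analyticity, $\phi$ equals the constant $\phi(z)$ on the whole component to the right of $\zeta$.

This holds for every $\zeta\in Z$. So $\phi$ is constant on each component, and the constants on adjacent components agree. Thus $\psi=a\omega+bk+\text{const}$ on $\mathbb R\setminus Z$, and periodicity gives $b=0$. ∎

**Remark 1 (sharpness).** Suppose that $\omega$ is pinned, $\omega''$ has exactly two zeros, and $k_0$ is a centre. An example is $\omega=2-\cos k$. Then $v$ is even about $k_0$ and strictly monotone on $[k_0,k_0+\pi]$.

For $2h\notin2\pi\mathbb Z$, the function $S_h\omega$ is even about $k_0$, and its only critical points are $k_0$ and $k_0+\pi$. So $S_h\omega(x)=S_h\omega(y)$ forces $y=x$ or $x+y=2k_0$. Every nontrivial collision therefore has $k_1+k_2=2k_0$, and every function odd about $k_0$ is an invariant. We do not classify the invariants of the other relations with a centre.

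**Remark 2 (smaller periods).** The assumption on the least period is harmless in Theorem A. If the least period is $p=2\pi/n$, the collisions $(k_1,k_2,k_1+p,k_2-p)$ force $\psi(k+p)-\psi(k)$ to be constant almost everywhere. Summing over $n$ steps shows that the constant is zero. One then rescales $k$.

## 5. Coercivity and heat conduction

From now on the chain is pinned. For a cutoff $\chi$, put $Q_\chi(\varphi)=\int(\Delta\varphi)^2\chi\,d\mu$. Expanding the square gives
$$Q_\chi(\varphi)=\int(\nu_1+\nu_2+\nu_3+\nu_4)\,\varphi^2\,dk+\langle\varphi,K\varphi\rangle ,$$
where the kernel of $K$ is a signed sum of the $K_{ij}$. So $K$ is compact on $L^2$. Consequently,
$$\varphi_n\rightharpoonup0\quad\Longrightarrow\quad Q_\chi(\varphi_n)\ge(\min\nu_1)\,\|\varphi_n\|_2^2-o(1). \tag{7}$$

Choose cutoffs $\chi_n$ increasing pointwise to $1$ on $\mathcal R$, with corresponding densities $\nu_1^{(n)}$. We have $|v(y+h)-v(y)|\le\|v'\|_\infty|h|$. So Lemma 2, formula (4) for $K_{13}$, and monotone convergence give, for every $z\in\mathbb T$,
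$$\lim_n\nu_1^{(n)}(z)\ge\int_{-\pi}^{\pi}\frac{dh}{\|v'\|_\infty|h|}=\infty .$$
The functions $\nu_1^{(n)}$ are continuous and increase with $n$. Compactness of $\mathbb T$ therefore gives
$$\min_{\mathbb T}\nu_1^{(n)}\to\infty. \tag{8}$$

**Lemma 6.** *There are a cutoff $\chi$ with $\min\nu_1>0$ and a constant $\lambda>0$ such that $Q_\chi(\varphi)\ge\lambda\operatorname{dist}(\varphi,\mathcal N)^2$ for all $\varphi\in L^2$.*

*Proof.* Otherwise there are $\varphi_n\perp\mathcal N$ with $\|\varphi_n\|_2=1$ and $Q_{\chi_n}(\varphi_n)\to0$. Pass to a subsequence with weak limit $\varphi$.

For fixed $l$ we have $Q_{\chi_l}(\varphi_n)\to0$. By weak lower semicontinuity, $Q_{\chi_l}(\varphi)=0$ for every $l$. So $\varphi$ is a collisional invariant orthogonal to $\mathcal N$, and $\varphi=0$ by Theorem A. Now (7) and (8) contradict $Q_{\chi_l}(\varphi_n)\to0$ for large $l$. ∎

*Proof of Theorem B.* The inequality follows from Lemma 6 and $Q\ge Q_\chi$. Fatou's lemma, applied along almost everywhere convergent subsequences, shows that $Q$ is lower semicontinuous on $L^2$. Hence $Q$ is closed.

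Let $\varphi_n$ converge weakly to zero in the form domain. Then $\varphi_n\rightharpoonup0$ in $L^2$ and $Q(\varphi_n)\le C$. By (7),
$$\limsup_n\|\varphi_n\|_2^2\le C/\min\nu_1^{(l)}\qquad\text{for every }l .$$
By (8), $\varphi_n\to0$ in $L^2$. So the embedding is compact. ∎

*Proof of Corollary C.*

**Part 1.** The form of $L$ is comparable to $Q$. By Theorem B, it remains only to show that the domain of $Q$ is dense. For (1),
$$v'=\delta\,\omega^{-3}\,(\cos k-\delta\cos^2k-\delta).$$
This has exactly two zeros. So $v$ takes each value at most twice, and each critical value once.

Let $\varphi$ be smooth and constant near each zero of $v'$. Such functions are dense in $L^2$. The set of all collisions is compact, so it suffices to show that $(\Delta\varphi)^2$ is $\mu$-integrable near each collision. This is clear at regular collisions.

At a nonregular collision, the $k_i$ take at most two values. So the collision is trivial or has the form $(x,x,x+\pi,x+\pi)$. In the second case $\Delta\omega=0$ forces $\cos x=0$. Then $v(x+\pi)=-v(x)\ne0$, and the collision is regular after all.

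By symmetry, it remains to treat $(x_0,y_0,x_0,y_0)$ with $v(x_0)=v(y_0)$. If $v'(y_0)=0$, then $x_0=y_0$ and $\Delta\varphi$ vanishes nearby. If $v'(y_0)\ne0$, write nearby quadruples as $(x-h,y+h,x+h,y-h)$. For $h\ne0$, the collision equation $S_h\omega(y)=S_h\omega(x)$ determines $y$ from $(x,h)$. By (2),
$$d\mu=\frac{2\,dx\,dh}{|v(y+h)-v(y-h)|}\le\frac{C\,dx\,dh}{|h|}.$$
Since $\Delta\varphi=O(h)$, the integral is finite.

**Part 2.** The weight $F^2$ and the elements of $\mathcal N$ are even, while $v$ is odd. Hence $v\mathcal N\perp\mathcal N$ in $\mathcal H$, and in particular $j\perp\mathcal N$. Let $\lambda_1$ be the smallest positive eigenvalue of $L$. Then
$$0<\langle j,e^{-tL}j\rangle\le e^{-\lambda_1t}\|j\|^2 .$$

**Part 3.** The operator $L^{-1}$ is bounded, positive and injective on $\mathcal N^\perp$. Multiplication by $v$ maps $\mathcal N$ injectively into $\mathcal N^\perp$. So $\mathbb D$ is positive definite.

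Take the Fourier transform in $x$. At frequency $\xi$, the evolution is the contraction semigroup
$$T_\varepsilon(t)=\exp\big(-t(\varepsilon^{-2}L+i\varepsilon^{-1}\xi v)\big).$$
By dominated convergence, it suffices to prove $T_\varepsilon(t)\to e^{-t\xi^2\mathbb D}\Pi$ strongly for fixed $\xi$ and $t>0$.

For $\rho_0\in\mathcal N$ we use the Hilbert expansion. Put
$$\rho=e^{-t\xi^2\mathbb D}\rho_0,\qquad \rho_1=-i\xi L^{-1}v\rho,\qquad \rho_2=-i\xi L^{-1}(1-\Pi)v\rho_1 .$$
Direct substitution gives
$$(\partial_t+i\varepsilon^{-1}\xi v+\varepsilon^{-2}L)(\rho+\varepsilon\rho_1+\varepsilon^2\rho_2)=O(\varepsilon).$$
By Duhamel's formula, $T_\varepsilon(t)\rho_0=\rho(t)+O(\varepsilon)$.

For $u\perp\mathcal N$, take $\tau=\varepsilon^{3/2}<t$. Contractivity and Duhamel's formula give
$$\|T_\varepsilon(t)u\|\le\|T_\varepsilon(\tau)u\|\le\Big(e^{-\lambda_1\tau/\varepsilon^2}+|\xi|\,\|v\|_\infty\,\frac\tau\varepsilon\Big)\|u\|\longrightarrow0 .\qquad∎$$

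## 6. Entropy production

*Proof of Theorem D.* Fix $\chi$ from Lemma 6, and let $\eta$ be given by Lemma 4 with $S=\mathbb T$. Write $g=1/f$ and $g_*=1/F$.

We use the following truncation estimate twice. Suppose that $|\varphi|\le M'$ on $\mathbb T$. Suppose also that outside a set $E$ we have $g\le M'$ and $g-\varphi$ agrees with an element of $\mathcal N$. Then
$$\operatorname{dist}(\varphi,\mathcal N)^2\le\lambda^{-1}Q_\chi(\varphi)\le C(M')\,\big(\mathcal D(f)+|E|\big). \tag{9}$$
Indeed, if no $k_i$ lies in $E$, then $(\Delta\varphi)^2=(\Delta g)^2\le M'^4f_1f_2f_3f_4(\Delta g)^2$. The remaining collisions have $\chi\mu$-measure at most $C|E|$, and $|\Delta\varphi|\le4M'$ on them.

Suppose the theorem is false. Then there are functions $f_n$ satisfying its hypotheses such that
$$\mathcal D_n:=\mathcal D(f_n)<\tfrac1nH(f_n|F)\le H_0/n. \tag{10}$$
Below, all constants are independent of $n$, and we pass to subsequences freely.

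*Step 1: $g_n$ converges to a strictly positive element of $\mathcal N$.* We have $r-1-\log r\to\infty$ as $r\to0$. So the entropy bound gives an $M$ with $|\{g_n>M\}|\le\eta$ for all $n$.

Suppose $g_n(k_1)>4M$, while $g_n\le M$ at $k_2,k_3,k_4$. Then $\Delta g_n\ge g_n(k_1)/2$, so the integrand of $\mathcal D_n$ is at least a constant times $g_n(k_1)$. Lemma 4 gives
$$|\{g_n>4M\}|\le C\mathcal D_n .$$
By (9), the bounded functions $\min(g_n,4M)$ approach $\mathcal N$ in $L^2$. Since $\mathcal N$ is finite-dimensional, a subsequence of $g_n$ converges almost everywhere to some $g_\infty\in\mathcal N$ with $g_\infty\ge0$.

By Fatou's lemma, $\int1/g_\infty\le\int F<\infty$. Since $g_\infty$ is smooth, it has no zero. Put $m=\min g_\infty>0$.

*Step 2: no mass concentrates.* Put $u_n=g_n-g_\infty$, and define
$$U_n=\{|u_n|\le m/12\},\qquad E_n=\{|u_n|>m/2\}.$$
For large $n$ we have $|U_n^c|\le\eta$. On $U_n$, $f_n$ is bounded below by a positive constant. If $k_1\in E_n$ and $k_2,k_3,k_4\in U_n$, then $|\Delta g_n|=|\Delta u_n|\ge|u_n(k_1)|/2$. So Lemma 4 gives
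$$\int_{E_n}f_nu_n^2\,dk\le C\mathcal D_n .$$
On $E_n$ we have $u_n^2>m^2/4$ and $g_n\le C|u_n|$. Hence $1+f_n\le Cf_nu_n^2$ there, and
$$\int_{E_n}(1+f_n+f_nu_n^2)\,dk\le C\mathcal D_n. \tag{11}$$

Outside $E_n$ we have $f_n\le2/m$. With (11) and dominated convergence, this gives $f_n\to1/g_\infty$ in $L^1$. So $1/g_\infty$ has the same mass and energy as $F$. Since $g_*-g_\infty\in\mathcal N$,
$$0=\int\Big(\frac1{g_\infty}-\frac1{g_*}\Big)(g_*-g_\infty)\,dk=\int\frac{(g_*-g_\infty)^2}{g_*\,g_\infty}\,dk .$$
Thus $g_\infty=g_*$.

*Step 3: the linear bound.* Let $\varphi_n=u_n\mathbf 1_{E_n^c}$, and let $a_n$ be its $L^2$ projection onto $\mathcal N$. By (9) and (11),
$$\|\varphi_n-a_n\|_2^2\le C\mathcal D_n .$$
Since $\varphi_n\to0$ in $L^2$, we have $a_n\to0$ uniformly. So for large $n$, the functions $F_n=1/(g_*+a_n)$ are uniformly bounded Rayleigh–Jeans states.

Equality of mass and energy gives $\int f_na_n=\int Fa_n$. Therefore
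$$H(f_n|F_n)=H(f_n|F)+H(F|F_n)\ge H(f_n|F).$$
Now use $r-1-\log r\le(r-1)^2/r$ with $r=f_n/F_n$. Together with (11), this gives
$$H(f_n|F)\le\int f_nF_n\,(u_n-a_n)^2\,dk\le C\|\varphi_n-a_n\|_2^2+C\int_{E_n}f_n(1+u_n^2)\,dk\le C\mathcal D_n .$$
This contradicts (10) for large $n$. ∎

**Corollary E.** *In the setting of Theorem D, let $f(t)>0$, $0\le t<T\le\infty$, be a spatially homogeneous solution with the mass and energy of $F$. Suppose that $H(t)=H(f(t)|F)$ satisfies $H(0)<\infty$ and the entropy inequality*
$$H(t)+\int_s^t\mathcal D(f(\tau))\,d\tau\le H(s)\qquad(0\le s\le t<T).$$
*Let $\lambda$ be the constant of Theorem D for $H_0=H(0)$. Then*
$$H(t)\le e^{-\lambda t}H(0),\qquad \|f(t)-F\|_{L^1}^2\le8\,\|F\|_{L^2}^2\,H(0)\,e^{-\lambda t}.$$

*Proof.* The function $H$ is nonincreasing. So Theorem D gives $(1+\lambda(t-s))H(t)\le H(s)$. Iterating over $n$ equal steps and letting $n\to\infty$ gives the first bound.

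For $0<r\le1$ we have $r-1-\log r\ge(1-r)^2/2$. Equality of masses and the Cauchy–Schwarz inequality then give
$$\|f-F\|_{L^1}=2\int(F-f)_+\,dk\le2\|F\|_{L^2}\sqrt{2H(f|F)}.\qquad∎$$
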